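\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\oM}{\overline M}
\newcommand{\tM}{\widetilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Stabd}{\operatorname{Stab}^\dagger}

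\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Birational maps for arbitrary Mukai vectors]{Fourier-Mukai transforms and birational maps of moduli spaces on K3 surfaces with arbitrary Mukai vectors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that birational maps between moduli spaces of stable sheaves on K3 surfaces, of dimension at least four, are induced by Fourier-Mukai transforms. This holds for all Picard numbers, polarizations and Mukai vectors, except for O'Grady's ten-dimensional spaces. For these spaces the statement is false, and we determine the maps for which it holds.
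\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface. Its cohomology $H^*(X,\Z)$ carries a Hodge structure of weight two and the Mukai pairing
$$
\la (r,c,a),(r',c',a')\ra=(c\cdot c')-ra'-ar'.
$$
We write $x^2:=\la x,x\ra$, and denote the algebraic part by $\Lambda_X:=\Z\oplus\NS(X)\oplus\Z$. An object $E$ of the bounded derived category $\D(X)$ has a Mukai vector $v(E)=\ch(E)\sqrt{\td_X}\in\Lambda_X$. For an ample divisor $H$, the Gieseker stable sheaves with Mukai vector $v$ form a smooth variety $M_H(v)$ of dimension $v^2+2$. Throughout the paper we assume that $v^2>0$, and we write
$$
v=mw,\qquad m\ge 1,\quad w\text{ primitive}.
$$

\begin{defn}
The vector $v$ is of \emph{O'Grady type} if $m=2$ and $w^2=2$.
\end{defn}

By a \emph{transform} $\Phi:\D(X)\to\D(X')$ we mean a Fourier-Mukai equivalence (the covariant case), or the composition of such an equivalence with the derived dual (the contravariant case). Transforms are considered up to isomorphism.

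\begin{defn}
Let $\varphi:M\dashrightarrow M'$ be a birational map between moduli spaces of stable objects on $X$ and $X'$, and let $\Phi$ be a transform.
\begin{enumerate}
\item $\Phi$ \emph{induces} $\varphi$ if $\varphi(E)\cong\Phi(E)$ for a general $E\in M$.
\item $\Phi$ \emph{strictly induces} $\varphi$ if the domain of definition of $\varphi$ is exactly $\{E\in M\mid \Phi(E)\in M'\}$, and $\varphi(E)\cong \Phi(E)$ for every $E$ in this set.
\end{enumerate}
\end{defn}

Bayer and Macr\`i \cite[Cor. 1.3]{BM2} proved, for primitive Mukai vectors, that if two moduli spaces are birational, then \emph{some} birational map between them is induced by a transform. For a \emph{given} map, Yoshioka recently obtained the following result.

\begin{thm}[{\cite[Thm. 1.3]{Y2}}]\label{thm:Y}
Assume that $\Pic(X)=\Z H$ and that $v,v'$ are primitive. Then every birational map $M_H(v)\dashrightarrow M_{H'}(v')$ is induced by a transform.
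\end{thm}

Here primitivity is the standing assumption of \cite[sect. 2]{Y2}. The same paper treats birational automorphisms of Hilbert schemes of points when $X$ has no $(-2)$-curve. We shall remove the assumptions on the Picard number, the polarization and the Mukai vector, and strengthen the conclusion.

\begin{thm}[Corollary \ref{cor:sheaves}]\label{thm:intro1}
Let $(X,H)$ and $(X',H')$ be arbitrary polarized K3 surfaces. Let $v,v'$ be Mukai vectors of positive square which are not both of O'Grady type. Then every birational map $M_H(v)\dashrightarrow M_{H'}(v')$ is strictly induced by a transform.
\end{thm}

Neither of the remaining assumptions can be dropped. A non-fine two-dimensional moduli space is a K3 surface which is not derived equivalent to $X$, although it is a moduli space of points on itself. For O'Grady type, there are even birational automorphisms no non-zero power of which is induced by a transform (Proposition \ref{prop:exotic}). The next theorem gives the answer for every $v$. It is stated for moduli spaces $M_\sigma(v)$ of Bridgeland stable objects. These include $M_H(v)$ for $\rk v>0$ and $H$ general.

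\begin{thm}[Theorem \ref{thm:main}]
Let $\sigma\in\Stabd(X)$ and $\sigma'\in\Stabd(X')$ be general, and let $\varphi:M_\sigma(v)\dashrightarrow M_{\sigma'}(v')$ be a birational map. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ is induced by a transform.
\item[(b)] $\varphi$ lifts to a rational map of the moduli stacks.
\item[(c)] $\varphi$ is an isomorphism in codimension one.
\item[(d)] $\varphi$ is strictly induced by a transform.
\end{enumerate}
They hold unless both $v$ and $v'$ are of O'Grady type. The transform in {\rm(d)} is unique, except that there are exactly two if $w^2=2$ and $m\le2$.
\end{thm}

As an application, the group $\Bir(M_\sigma(mw))$ does not depend on $m\ge3$. It is the group of Hodge isometries of $H^*(X,\Z)$ fixing $w$, modulo reflections in $(-2)$-vectors (Corollary \ref{cor:group}).

The proof goes as follows. The main obstacle in \cite{Y2} is the presence of totally semistable walls defined by spherical objects. We arrange never to cross such a wall. Every chamber for $v$ contains a stability condition with central charge
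$$
Z=-\la\xi,\cdot\ra+\sqrt{-1}\,\la v,\cdot\ra,\qquad \xi\in v^\perp .
$$
When $\xi$ moves in a chamber $\Delta$ of a certain reflection group, these stability conditions share one heart, and all stable factors pair positively with $v$. A dimension count, valid for every $m$, then shows that the moduli space changes only in codimension two or more. Hence a Hodge isometry which respects $v$ and $\Delta$ lifts to a distinguished transform, which induces a birational map. The common heart determines the domain of this map. Conversely, we show that the isometry attached to $\varphi$ respects $\Delta$, by constructing a divisor for each facet. What remains is an automorphism acting trivially on $H^2$. It is non-trivial only if $w^2=2$ and $m\ge3$, and then it comes from a contravariant transform.

Let us mention related work. Liu treated birational automorphisms in the rank one case; see the account in \cite[sect. 1]{Y2}. Meachan and Zhang \cite{MZ} extended the wall-crossing results of \cite{BM2} to O'Grady type, working with maps that preserve the singular strata. Onorati \cite{On} studied a map which does not preserve them (Example \ref{ex:hyperelliptic}). Central charges of the above form occur in \cite[sect. 10]{BM2}, and our divisors are modeled on the divisorial walls of that paper. The dimension count adapts one of Crawley-Boevey \cite{CB} for preprojective algebras. For the Hodge theory of singular moduli spaces we rely on \cite{BL}, \cite{OPR} and \cite{PR3}. Their automorphisms acting trivially on $H^2$ have been studied by Denisi and Onorati \cite{DO}; we prove the bound that we need in the appendix.

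In section \ref{sect:moduli} we recall facts on moduli spaces of sheaves, and attach a Hodge isometry to a birational map. In section \ref{sect:stab} we introduce normalized stability conditions and prove the dimension estimate. In section \ref{sect:FM} we construct the distinguished transforms and prove their uniqueness. Section \ref{sect:birat} contains the main theorem and the counterexamples.

\section{Moduli spaces of sheaves.}\label{sect:moduli}

\noindent{\bf Notation.}
\begin{enumerate}
\item The lattice $v^\perp$ is taken in $H^*(X,\Z)$, and $N(v):=(v^\perp\cap\Lambda_X)\otimes\R$. If $\rho$ is the Picard number of $X$, then $\Lambda_X$ has signature $(2,\rho)$ and $N(v)$ has signature $(1,\rho)$.
\item An open subset is \emph{big} if its complement has codimension at least two. A birational map is \emph{small} if it identifies big open subsets.
\item For a transform $\Phi$, the induced Hodge isometry of Mukai lattices is $\overline\Phi$. We set $\epsilon(\Phi)=1$ if $\Phi$ is covariant, and $\epsilon(\Phi)=-1$ otherwise.
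\item We write $\hom$ and $\operatorname{ext}^i$ for the dimensions of $\Hom$ and $\Ext^i$. We use freely the formulas $\chi(E,F)=-\la v(E),v(F)\ra$ and $\Ext^i(E,F)=\Ext^{2-i}(F,E)^\vee$.
\end{enumerate}

\subsection{Known results.}

Let $M$ be a moduli space of stable objects with Mukai vector $v$. Let $\cE$ be a quasi-universal family on $X\times M$, with fibres $E^{\oplus n}$. The Mukai homomorphism $\theta_v:v^\perp\to H^2(M,\Q)$ sends $x$ to the degree two part of $\frac1n p_{M*}(\ch(\cE)\,p_X^*(x^\vee\sqrt{\td_X}))$. In particular
\begin{equation}\label{eq:det}
n\,\theta_v(v(G))=c_1({\bf R}\mathcal Hom_{p_M}(p_X^*G,\cE))\qquad\text{if } v(G)\in v^\perp.
\end{equation}
Suppose that a transform $\Phi$ maps an open set $U\subset M$ into a moduli space with Mukai vector $v'$. Then the Grothendieck-Riemann-Roch theorem gives
\begin{equation}\label{eq:compat}
(\Phi|_U)^*\theta_{v'}\big(\epsilon(\Phi)\overline\Phi(x)\big)=\theta_v(x)|_U,\qquad x\in v^\perp.
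\end{equation}

\begin{defn}
A triple $(X,v,H)$ is \emph{standard} if $\rk v>0$, $v^2>0$ and $H$ is general with respect to $v$. We denote the projective moduli space of semistable sheaves by $\oM_H(v)$.
\end{defn}

\begin{thm}\label{thm:known}
Let $(X,v,H)$ be a standard triple, and put $\oM=\oM_H(v)$.
\begin{enumerate}
\item {\rm(\cite{Y1}, \cite{KLS}, \cite{BM1}, \cite{PR2})} $\oM$ is a $\Q$-factorial primitive symplectic variety with smooth locus $M_H(v)$. It is terminal unless $v$ is of O'Grady type. If $m=1$, it is a deformation of a Hilbert scheme of points.
\item {\rm(\cite{Y1}, \cite{PR1}, \cite[Thm. 1.6, Prop. 3.5]{PR3})} For every big open set $U\subset M_H(v)$, the restriction $H^2(\oM,\Q)\to H^2(U,\Q)$ is injective. The map $\theta_v$ lifts to a Hodge isometry $v^\perp\to H^2(\oM,\Z)$ for the Beauville-Bogomolov form.
\item {\rm(\cite{LS}, \cite{PR1}, \cite{Ra})} If $v$ is of O'Grady type, the singular locus of $\oM$ is $\Gamma=\Sym^2M_H(w)$, and the general transversal singularity is of type $A_1$. The blow-up $\tM$ of $\Gamma$ is an irreducible symplectic manifold with $b_2=24$. Its exceptional divisor $\Sigma$ is irreducible, and $\Sigma^\perp=\theta_v(v^\perp)$.
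\item {\rm(\cite{OPR})} The map $i:M_H(w)\to\oM$, $F\mapsto F^{\oplus m}$, is an isomorphism onto the last non-empty term of the sequence of iterated singular loci of $\oM$. It satisfies $i^*\theta_v=m\theta_w$.
\item {\rm(\cite[sect. 9.1]{Ma})} Let $(X',v',H')$ be a second standard triple. Every parallel transport operator $H^2(M_H(w),\Z)\to H^2(M_{H'}(w'),\Z)$, viewed as a map $w^\perp\to w'^\perp$, extends to an isometry of the Mukai lattices.
\end{enumerate}
\end{thm}

By the Fujiki relation, the Beauville-Bogomolov pairing of an ample class with a non-zero effective divisor on $\oM$ is positive.

\subsection{The isometry attached to a birational map.}

Suppose that $v$ and $v'$ are of O'Grady type. A birational map $\varphi:M_H(v)\dashrightarrow M_{H'}(v')$ gives a small map $\widetilde\varphi:\tM\dashrightarrow\tM'$. Since $M_H(v)=\tM\setminus\Sigma$, we have
\begin{equation}\label{eq:OGsmall}
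\varphi\text{ is small}\iff\widetilde\varphi_*\Sigma=\Sigma'.
\end{equation}

\begin{lem}\label{lem:isometry}
Let $\varphi:M_H(v)\dashrightarrow M_{H'}(v')$ be a birational map between the moduli spaces of two standard triples.
\begin{enumerate}
\item If $v$ and $v'$ are not both of O'Grady type, then neither is, and $\varphi$ is small.
\item If $\varphi$ is small, there is a Hodge isometry $f:H^*(X,\Z)\to H^*(X',\Z)$ such that $f(v)=\pm v'$, and $\varphi^*\theta_{v'}(f(x))=\theta_v(x)$ on a big open set for all $x\in v^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A vector of square $8$ is either primitive or of O'Grady type. The corresponding irreducible symplectic manifolds have $b_2=23$ and $b_2=24$, so they are not birational. Thus neither vector is of O'Grady type. Both projective moduli spaces are then terminal with trivial canonical class, so $\varphi$ is small.

(2) In the O'Grady case, the Hodge isometry $\widetilde\varphi_*$ restricts to $v^\perp\to v'^\perp$ by \eqref{eq:OGsmall}. It extends to the Mukai lattices because the discriminant groups have order two.

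Otherwise we use the following theorem of Bakker and Lehn: a birational map of $\Q$-factorial terminal projective primitive symplectic varieties induces a Hodge isometry on $H^2$, which is a parallel transport operator for locally trivial families (\cite[sect. 6]{BL}; see also \cite[Thm. 4.2]{LMP}). In a locally trivial family, the last iterated singular loci form a smooth proper family. By Theorem \ref{thm:known} (4), $M_H(w)$ and $M_{H'}(w')$ have the same dimension, so $m=m'$. By the same statement, $\theta_{v'}^{-1}\varphi_*\theta_v:w^\perp\to w'^\perp$ is a parallel transport operator for these two manifolds. Theorem \ref{thm:known} (5) gives the extension $f$.
\end{proof}

\section{Stability conditions adapted to a Mukai vector.}\label{sect:stab}

\subsection{Stability conditions.}\label{subsect:stab}

A stability condition $\sigma$ consists of a slicing $\cP_\sigma$ and a central charge $Z_\sigma=\la\mho_\sigma,\cdot\ra$ with $\mho_\sigma\in\Lambda_X\otimes\C$. It is determined by $Z_\sigma$ and the heart $\cP_\sigma((0,1])$. The vectors $\mho$ whose real and imaginary parts span a positive definite plane form two connected components, exchanged by conjugation. Let $\Omega^+(X)$ be the component containing $e^{\sqrt{-1}H}$. Let $\Omega_0^+(X)$ be the set of its vectors which are orthogonal to no $(-2)$-vector of $\Lambda_X$. Let $\Stabd(X)$ be the component of the space of stability conditions which contains the geometric ones.

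\begin{thm}[{\cite[Thm. 1.1, sect. 13]{Br}}]\label{thm:Br}
The map $\sigma\mapsto\mho_\sigma$ is a Galois covering $\Stabd(X)\to\Omega_0^+(X)$. Its group is the group $\Aut^0\D(X)$ of autoequivalences which preserve $\Stabd(X)$ and act trivially on $H^*(X,\Z)$. In particular this group acts freely.
\end{thm}

We denote by $M_\sigma(v)$ the moduli space of $\sigma$-stable objects with Mukai vector $v$ and a chosen phase. We call $\sigma$ \emph{general} (for $v$) if the stable factors of all semistable objects with Mukai vector $v$ have Mukai vectors in $\Z w$. We use the following facts from \cite[sect. 9, 14]{Br}, \cite{To}, \cite[Thm. 1.3]{BM1} and \cite[Thm. 2.15]{BM2}.
\begin{enumerate}
\item[(i)] Semistable objects of given phase and Mukai vector $a\ne0$ form an Artin stack of finite type, which is non-empty if $a^2\ge-2$. Stability and semistability are open in families. Stability of an object is open in $\sigma$, and semistability is closed in $\sigma$.
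\item[(ii)] The sets of stable and of semistable objects with Mukai vector $v$ are constant near a general $\sigma$. The non-general $\sigma$ lie on a locally finite set of walls, each given by a condition $Z_\sigma(a)\in\R_{>0}Z_\sigma(v)$ with $a\notin\Z w$.
\item[(iii)] For general $\sigma$, $M_\sigma(v)$ is a non-empty smooth irreducible quasi-projective variety of dimension $v^2+2$. The corresponding stack has dimension $v^2+1$.
\item[(iv)] For every ample $H$, $M_H(v)$ is an open subset of $M_\sigma(v)$ for some general $\sigma$ near the large volume limit. For a standard triple we may choose $\sigma$ so that both the stable and the semistable objects agree.
\end{enumerate}

The next lemma is a variant of a well-known argument of Bridgeland.

\begin{lem}\label{lem:heart}
Let $\sigma,\tau$ be stability conditions with $\operatorname{Im}Z_\sigma=\operatorname{Im}Z_\tau$. Assume that
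$$
\cP_\sigma(>0)\subset\cP_\tau(>-1),\qquad \cP_\sigma(\le0)\subset\cP_\tau(<1),
$$
and that the same holds with $\sigma$ and $\tau$ exchanged. Then $\sigma$ and $\tau$ have the same heart.
\end{lem}

\begin{proof}
For $E\in\cP_\sigma(>0)$, take the triangle $A\to E\to B$ with $A\in\cP_\tau(>0)$ and $B\in\cP_\tau((-1,0])$. Then $\operatorname{Im}Z_\tau(B)\le0$. Both $E$ and $A[1]$ lie in $\cP_\sigma(>0)$, so $B\in\cP_\sigma((0,1))$. If $B\neq0$, this gives $\operatorname{Im}Z_\sigma(B)>0$. Hence $B=0$ and $\cP_\sigma(>0)\subset\cP_\tau(>0)$. The converse follows by symmetry.
\end{proof}

\subsection{Normalized stability conditions.}

We set
$$
P(v):=\{\xi\in N(v)\mid -\xi+\sqrt{-1}\,v\in\Omega^+(X)\}.
$$
This is one of the two components of $\{\xi\in N(v)\mid\xi^2>0\}$. We call $\xi$ \emph{very general} if $\xi^\perp\cap\Lambda_X=\Z w$. Such vectors are dense.

\begin{defn}
A point $\sigma\in\Stabd(X)$ is \emph{normalized}, and lies \emph{over} $\xi\in P(v)$, if $\mho_\sigma=-\xi+\sqrt{-1}\,v$. In this case $M_\sigma(v)$ consists of objects of phase $1/2$.
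\end{defn}

\begin{lem}\label{lem:normalize}
For every general $\sigma$ there is a normalized stability condition, over a very general $\xi$, with the same stable and semistable objects of Mukai vector $v$. If the chosen phase for $\sigma$ is $1/2$ and $-\operatorname{Re}\mho_\sigma$ is very general, we can take $\xi=-\operatorname{Re}\mho_\sigma$.
\end{lem}

\begin{proof}
Rotate $\sigma$ so that the chosen phase is $1/2$. Then $\mho_\sigma=-\xi+\sqrt{-1}\,\eta$ with $\xi\in N(v)$ and $\la\eta,v\ra>0$. After a small deformation $\xi$ is very general. Put
$$
\mho_t:=-\xi+\sqrt{-1}\,((1-t)\eta+tv),\qquad 0\le t\le 1.
$$
The space $\xi^\perp\subset\Lambda_X\otimes\R$ has signature $(1,\rho)$. The vector $v$ and the projection of $\eta$ to this space have positive squares and positive product. Hence they lie in the same convex component of the positive cone, and $\mho_t\in\Omega^+(X)$ for all $t$. No $(-2)$-vector is orthogonal to $\xi$, so the path lifts to $\Stabd(X)$, starting at $\sigma$. Only the vectors in $\Z w$ have purely imaginary central charge along the path. Thus all its points are general, and the end point has the required property.
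\end{proof}

We set
$$
\cU(v):=\{u\in\Lambda_X\mid (u^2,\la u,v\ra)=(-2,0)\text{ or }(0,2)\}.
$$
We do not require $u$ to be primitive. The hyperplanes $u^\perp$, $u\in\cU(v)$, are locally finite in $P(v)$, because the projections of the $u$ to $N(v)$ lie in a lattice and have bounded negative square. From now on, a \emph{chamber} means a connected component $\Delta$ of their complement in $P(v)$.

\begin{defn}
A \emph{sheet} for $v$ over a chamber $\Delta$ is a connected component $\cS$ of the set of normalized stability conditions lying over points of $\Delta$.
\end{defn}

A chamber is convex, and $-\xi+\sqrt{-1}\,v\in\Omega_0^+(X)$ for $\xi\in\Delta$. By Theorem \ref{thm:Br}, each sheet maps homeomorphically onto $\Delta$, and $\Aut^0\D(X)$ acts simply transitively on the sheets over $\Delta$. Lemma \ref{lem:heart} applies to nearby points of a sheet. Therefore \emph{all members of a sheet have the same heart}.

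For a standard triple we fix a normalized $\sigma$ with the same stable and semistable objects, and speak of the sheet and the chamber of the triple. If $\sigma$ lies over $\xi$, then $\theta_v(\xi)$ is a positive multiple of the nef class attached to $\sigma$ in \cite[Thm. 1.1]{BM1}. The same holds for all nearby $\xi$, so $\theta_v(\xi)$ is ample on $\oM_H(v)$.

\subsection{Properly semistable objects.}

In this subsection all dimensions are those of stacks. We put $p(a):=a^2/2+1$ and $p(T):=p(v(T))$. A stable object $T$ satisfies $\operatorname{ext}^1(T,T)=2p(T)$.

\begin{lem}[cf. {\cite[sect. 6]{CB}}]\label{lem:count}
Let $\tau\in\Stabd(X)$ and $v=a_1+\dots+a_r$. Consider the $\tau$-semistable objects of a given phase whose stable factors, listed with repetition, have Mukai vectors $a_1,\dots,a_r$. They form a locus of dimension at most $v^2/2+\sum_ip(a_i)$.
\end{lem}

\begin{proof}
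We work in the abelian category of semistable objects of the given phase. For such an object $E$, put $Q_0=E$. As long as $Q_{k-1}\ne0$, choose a stable subobject $T_k\subset Q_{k-1}$, put $n_k=\hom(T_k,Q_{k-1})$, and define $Q_k$ by the evaluation sequence
$$
0\to T_k^{\oplus n_k}\to Q_{k-1}\to Q_k\to0 .
$$
Put $h_k=\hom(T_k,Q_k)$. The space $\Hom(T_k,Q_k)$ injects into $\Ext^1(T_k,T_k)^{\oplus n_k}$, so $h_k=0$ if $p(T_k)=0$. For stable $T\not\cong T_l$, the map $\Hom(T,Q_{l-1})\to\Hom(T,Q_l)$ is injective. Hence $h_k\le n_{k^+}$, where $k^+$ is the next index with $T_{k^+}\cong T_k$, and $n_{k^+}:=0$ if there is none.

Fix the $v(T_k)$, the $n_k$, the $h_k$, and which of the $T_k$ are isomorphic. There are finitely many possibilities. Each of the distinct factors $T$ depends on $2p(T)$ parameters, and $\Aut(T_k^{\oplus n_k})$ has dimension $n_k^2$. The stack of extensions of $Q_k$ by $T_k^{\oplus n_k}$ has dimension
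$$
n_k\big(\operatorname{ext}^1(Q_k,T_k)-\hom(Q_k,T_k)\big)=n_k\big(\la v(T_k),v(Q_k)\ra+h_k\big).
$$
Moreover $2\sum_kn_k\la v(T_k),v(Q_k)\ra=v^2-\sum_kn_k^2v(T_k)^2$. So the stack of these filtered objects has dimension at most
$$
\frac{v^2}{2}+\sum_T\Big(2p(T)-\sum_{k:\,T_k\cong T}\big(p(T)n_k^2-n_kh_k\big)\Big).
$$
The term of $T$ vanishes if $p(T)=0$. If $p(T)\ge1$, the inner sum is at least $p(T)\sum_k(n_k^2-n_kn_{k^+})\ge p(T)$, because the quadratic form of type $A$ is positive definite. Thus each term is at most $p(T)$. Forgetting the filtration is a representable morphism, so the same bound holds for its image.
\end{proof}

\begin{prop}\label{prop:codim}
Let $\tau\in\Stabd(X)$ satisfy $Z_\tau(v)\in\sqrt{-1}\,\R_{>0}$, and put $L:=\{a\in\Lambda_X\mid\operatorname{Re}Z_\tau(a)=0\}$. Assume that $\la v,v(T)\ra\ge0$ for every $\tau$-stable object $T$ of phase $1/2$. Let $\mathcal Z$ be the locus of properly semistable objects of phase $1/2$ with Mukai vector $v$.
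\begin{enumerate}
\item If $L$ contains no isotropic $u$ with $\la u,v\ra=1$, then $\dim\mathcal Z\le v^2$. In particular $M_\tau(v)\neq\emptyset$.
\item If $L\cap\cU(v)=\emptyset$, then $\dim\mathcal Z\le v^2-1$. Here, for $v$ of O'Grady type, we omit from $\mathcal Z$ the objects with two stable factors of Mukai vector $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a_1,\dots,a_r$ $(r\ge2)$ be the Mukai vectors of the stable factors, and put $d_i=\la a_i,v-a_i\ra$. By Lemma \ref{lem:count}, the corresponding locus has dimension at most
\begin{equation}\label{eq:codim}
v^2-\sum_{i=1}^r\Big(\frac{d_i}2-1\Big).
\end{equation}
Fix $i$, and write $a=a_i$, $b=v-a$, $d=d_i$. If $a=lw$, then $d=l(m-l)w^2\ge2$, with equality only for O'Grady type and $l=1$.

Assume that $a\notin\Z w$. The lattice $L$ lies in a space of signature $(1,\rho)$, so $a$ and $b$ span a plane of signature $(1,1)$. Together with the assumption, this gives
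$$
a^2b^2<d^2,\qquad \la v,a\ra=a^2+d\ge0,\qquad\la v,b\ra=b^2+d\ge0 .
$$
These inequalities exclude $d\le0$. Recall that $a^2$ and $b^2$ are even. If $d=1$, one of $a,b$ is isotropic and has product $1$ with $v$; its double then lies in $\cU(v)$. If $d=2$, one of $a,b$ has square $-2$ or $0$, and it lies in $\cU(v)$.

In case (1) we get $d_i\ge2$ for all $i$, and the bound follows from \eqref{eq:codim}. For a general $\sigma$ close to $\tau$, the $\sigma$-stable objects are $\tau$-semistable and form a stack of dimension $v^2+1$. So some of them are $\tau$-stable.

In case (2) we get $d_i\ge3$, unless $v$ is of O'Grady type and $a_i=w$. In that case, outside the omitted locus, at least two other $a_j$ are not in $\Z w$. So there are always two indices with $d_j\ge3$, and \eqref{eq:codim} gives the bound.
\end{proof}

\begin{cor}\label{cor:sheet}
If $\sigma,\sigma'$ are general members of one sheet, then $M_\sigma(v)\cap M_{\sigma'}(v)$ is a big open subset of both spaces.
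\end{cor}

\begin{proof}
We may assume that $\sigma$ lies over a very general vector. The segment from $\sigma$ to $\sigma'$ in the sheet then contains finitely many non-general points $\tau$. Proposition \ref{prop:codim} (2) applies to each of them, since $\la v,v(T)\ra=\operatorname{Im}Z_\tau(T)>0$. The omitted objects have a subobject with Mukai vector $w$ in the common heart, so they are stable for no member of the sheet. Hence $M_\tau(v)$ is a big open subset of the moduli spaces on both sides of $\tau$.
\end{proof}

\section{Fourier-Mukai transforms preserving sheets.}\label{sect:FM}

\subsection{Lifting of isometries.}

For a Hodge isometry $g:H^*(X,\Z)\to H^*(X',\Z)$, we put $\epsilon(g)=1$ if $g(\Omega^+(X))=\Omega^+(X')$, and $\epsilon(g)=-1$ otherwise. If $g(v)=v'$, then
$$
g^\sharp:=\epsilon(g)\,g|_{v^\perp}
$$
maps $P(v)$ onto $P(v')$, and chambers onto chambers.

A covariant transform acts on stability conditions in the usual way. For a contravariant $\Phi$ we define $\Phi(\sigma)$ by
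$$
\cP_{\Phi(\sigma)}(\phi)=\Phi(\cP_\sigma(1-\phi)),\qquad Z_{\Phi(\sigma)}(\Phi(E))=-\overline{Z_\sigma(E)} .
$$
In both cases $\Phi$ maps $\sigma$-stable objects of phase $1/2$ to $\Phi(\sigma)$-stable objects of phase $1/2$, and
\begin{equation}\label{eq:action}
\mho_\sigma=-\xi+\sqrt{-1}\,v\quad\Longrightarrow\quad\mho_{\Phi(\sigma)}=-\epsilon(\Phi)\overline\Phi(\xi)+\sqrt{-1}\,\overline\Phi(v).
\end{equation}
If $\Phi$ maps $\Stabd(X)$ to $\Stabd(X')$, then $\epsilon(\Phi)=\epsilon(\overline\Phi)$. The following form of the derived Torelli theorem is known (cf. \cite{Ha}); we recall the argument.

\begin{lem}\label{lem:lift}
Every Hodge isometry $g:H^*(X,\Z)\to H^*(X',\Z)$ is induced by a transform which maps $\Stabd(X)$ onto $\Stabd(X')$.
\end{lem}

\begin{proof}
The derived dual preserves the set of geometric stability conditions, up to rotation. So we may assume that $\epsilon(g)=1$. Take very general $\beta,\omega\in\NS(X')_\R$ with $\omega$ ample, and $\tau\in\Stabd(X)$ with $\mho_\tau=g^{-1}(e^{\beta+\sqrt{-1}\omega})$. Then $\tau$ is general for $u=g^{-1}(0,0,1)$, and $\la u,g^{-1}(1,0,1)\ra=-1$. By \cite[Lem. 7.2]{BM1}, $Y=M_\tau(u)$ is a K3 surface, and the universal family gives an equivalence $\Phi:\D(X)\to\D(Y)$ sending the stable objects to the points of $Y$. By \cite[sect. 10]{Br}, $\Phi(\tau)$ lies in $\Stabd(Y)$ and has vector $e^{\beta_1+\sqrt{-1}\omega_1}$ with $\omega_1$ ample.

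The isometry $\overline\Phi g^{-1}$ fixes $(0,0,1)$. After we twist $\Phi$ by a line bundle, it also fixes $(1,0,0)$. It then restricts to a Hodge isometry on $H^2$ taking $\omega$ to $\omega_1$. By the Torelli theorem it comes from an isomorphism $X'\cong Y$, which proves the claim.
\end{proof}

\begin{defn}
Let $\cS$ and $\cS'$ be sheets for $v$ and $v'$, over $\Delta$ and $\Delta'$. A transform $\Phi$ is \emph{adapted} (to $\cS$ and $\cS'$) if $\overline\Phi(v)=v'$ and $\Phi(\cS)=\cS'$.
\end{defn}

Compositions and inverses of adapted transforms are adapted.

\begin{prop}\label{prop:adapted}
The map $\Phi\mapsto\overline\Phi$ is a bijection from the set of adapted transforms to the set of Hodge isometries $g$ with $g(v)=v'$ and $g^\sharp(\Delta)=\Delta'$.
\end{prop}

\begin{proof}
The map is well defined by \eqref{eq:action}. Given $g$, the lift of Lemma \ref{lem:lift} takes $\cS$ to a sheet over $\Delta'$. Such a lift is unique up to $\Aut^0\D(X')$, and this group acts simply transitively on the sheets over $\Delta'$.
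\end{proof}

\begin{lem}\label{lem:reduce}
Every sheet is mapped by an adapted transform to the sheet of a standard triple.
\end{lem}

\begin{proof}
Using $\pm1$, twists by line bundles and $(r,c,a)\mapsto(a,c,r)$, we find a Hodge isometry which takes $v$ to a vector of positive rank. By Proposition \ref{prop:adapted}, it suffices to show that the $g^\sharp$ with $g(v)=v$ act transitively on the chambers. For $u\in\cU(v)$ we define
$$
r_u(x):=\begin{cases}
x+\la x,u\ra u,& u^2=-2,\\
-x+\la x,u\ra v+\big(\la x,v\ra-\tfrac{v^2}2\la x,u\ra\big)u,&u^2=0 .
\end{cases}
$$
The second map is $1$ on $\Q v+\Q u$ and $-1$ on its orthogonal complement. In both cases $r_u$ is an integral Hodge isometry fixing $v$, and $r_u^\sharp$ is the reflection in $u^\perp$. These reflections exchange adjacent chambers.
\end{proof}

\subsection{The birational map of an adapted transform.}

\begin{lem}\label{lem:Hartogs}
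Let $V$ be a smooth variety, and let $\cE,\cE'\in\D(X\times V)$ be families whose fibres all lie in the heart of one bounded $t$-structure. Assume that $\cE_t\cong\cE'_t$ and $\Hom(\cE_t,\cE_t)=\C$ for all $t$ in a big open set $V^0$. Then $\cE_t\cong\cE'_t$ for all $t\in V$.
\end{lem}

\begin{proof}
The question is local, so we may shrink $V$ to an affine open set. The negative $\Ext$ groups between fibres vanish. Hence ${\bf R}\mathcal Hom_{p_V}(\cE,\cE')$ is represented by a complex $K^0\to K^1\to\cdots$ of free modules, and its $0$-th cohomology $\mathcal H$ is reflexive. Over $V^0$ the first differential has constant rank, so there $\mathcal H$ has rank one and commutes with base change. Thus $\mathcal H$ is invertible, and a local generator is a morphism $\alpha:\cE\to\cE'$ which is an isomorphism over $V^0$.

In the same way we get $\alpha':\cE'\to\cE$. The same argument also shows that all endomorphisms of $\cE$ and of $\cE'$ are given by functions on $V$. The functions $\alpha'\alpha$ and $\alpha\alpha'$ have no zero on $V^0$, so they are units.
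\end{proof}

\begin{prop}\label{prop:strict}
Let $\sigma\in\cS$ and $\sigma'\in\cS'$ be general. An adapted transform $\Phi$ strictly induces a small birational map $\Phi_*:M_\sigma(v)\dashrightarrow M_{\sigma'}(v')$.
\end{prop}

\begin{proof}
The transform identifies $M_\sigma(v)$ with $M_{\Phi(\sigma)}(v')$, and $\Phi(\sigma)\in\cS'$. By Corollary \ref{cor:sheet} it induces a small map $\Phi_*$, which is regular on the big open set $\{E\mid\Phi(E)\in M_{\sigma'}(v')\}$.

Conversely, let $\Phi_*$ be regular at $E$. On an \'etale neighborhood of $E$ we have two families: the image under $\Phi$ of a universal family of $M_\sigma(v)$, and the pull-back of a universal family of $M_{\sigma'}(v')$. Their fibres lie in the heart of $\cS'$, and agree on a big open set. Lemma \ref{lem:Hartogs} gives $\Phi(E)\cong\Phi_*(E)\in M_{\sigma'}(v')$.
\end{proof}

\subsection{Preservation of the chamber.}

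\begin{prop}\label{prop:chamber}
Let $\varphi$ and $f$ be as in Lemma \ref{lem:isometry} {\rm(2)}, and let $\Delta,\Delta'$ be the chambers of the two standard triples. Then $f(\Delta)=\Delta'$.
\end{prop}

\begin{proof}
Choose rational vectors $\xi\in\Delta$ and $\xi'\in\Delta'$ whose classes are ample, and put $\xi_1=f^{-1}(\xi')$. The class $\theta_v(\xi_1)$ is movable, so $\la\xi_1,\xi\ra>0$ and $\xi_1\in P(v)$. Hence $f$ maps $P(v)$ onto $P(v')$, and chambers onto chambers. It remains to show that $\xi_1\in\Delta$. For $m=1$ this holds because $\theta_v(\Delta)$ is the interior of the movable cone \cite[Thm. 12.3]{BM2}.

Assume that $m\ge2$ and $\xi_1\notin\Delta$. Then some facet of $\Delta$ lies in a hyperplane $u^\perp$, $u\in\cU(v)$, which strictly separates $\xi_1$ from $\Delta$. Choose $\xi_0\in P(v)$ in this facet such that $L:=\xi_0^\perp\cap\Lambda_X$ has rank two. Let $\cS$ be the sheet of $(X,v,H)$.

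(1) Assume that $L$ contains a vector $s$ with $s^2=-2$ and $\la s,v\ra=0$. If $a\in L\setminus\{0\}$ and $a^2\ge-2$, then
$$
\la s,a\ra^2\le4+2\la v,a\ra^2/v^2 .
$$
So either $a=\pm s$, or $\la v,a\ra\ne0$ and $|\la s,a\ra|\le3|\la v,a\ra|$. Put $\eta=v-s/10$. Then $\la\eta,s\ra=1/5$. For $a\neq\pm s$ as above, $\la\eta,a\ra$ has the sign of $\la v,a\ra$ and absolute value at least $7/10$. In particular $-\xi_0+\sqrt{-1}\,\eta\in\Omega_0^+(X)$. Let $\tau\in\Stabd(X)$ have this vector.

Take a $\tau$-semistable object $S$ of phase $1/2$ with Mukai vector $s$. It is stable, since $\la\eta,s\ra$ is the least possible mass in this phase. Proposition \ref{prop:codim} (1) applies because $m\ge2$, and gives a $\tau$-stable object $E$ of phase $1/2$ with Mukai vector $v$. We have $\Hom(S,E)=\Hom(E,S)=0$ and $\chi(S,E)=0$. Therefore ${\bf R}\Hom(S,E)=0$.

Deform $\tau$ to $\tau_+$ by moving $\xi_0$ to a nearby very general point of $\Delta$, so that $S$ and $E$ remain stable. After applying an element of $\Aut^0\D(X)$, we may assume that the normalization of $\tau_+$ given by Lemma \ref{lem:normalize} lies in $\cS$. By Corollary \ref{cor:sheet}, $M_{\tau_+}(v)$ and $M_H(v)$ share a big open set. The $\tau_+$-phase of $S$ is close to $1/2$, but different from it. So the groups $\Ext^i(S,E')$, $E'\in M_{\tau_+}(v)$, vanish outside two fixed consecutive degrees. They all vanish for $E'=E$. Taking the determinant in \eqref{eq:det}, we see that $\theta_v(s)$ or $-\theta_v(s)$ is the class of an effective $\Q$-divisor on $\oM_H(v)$.

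This divisor pairs positively with $\theta_v(\xi)$, and its image under $\varphi$ pairs positively with $\theta_{v'}(\xi')$. Thus $\la s,\xi\ra$ and $\la s,\xi_1\ra$ have the same sign. Since $s^\perp=u^\perp$ in $N(v)$, this is a contradiction.

(2) Assume that there is no such $s$. Then $u^2=0$, $m=2$ and $\la u,w\ra=1$. Write $w^2=2k$. We have $k\ge2$, as otherwise we could take $s=w-2u$. Put $u'=w-ku$. Then $L=\Z u\oplus\Z u'$ with $u'^2=0$ and $\la u,u'\ra=1$. The vector $-\xi_0+\sqrt{-1}\,v$ lies in $\Omega^+_0(X)$. Let $\tau$ be the corresponding point in the closure of $\cS$.

The Mukai vector $a=xu+yu'$ of a $\tau$-stable object of phase $1/2$ satisfies $xy\ge-1$ and $x+ky>0$. Hence $x,y\ge0$ or $(x,y)=(-1,1)$. For $b:=v-u$ we get
$$
\la b,a\ra=2x+(2k-1)y>0 .
$$
Moreover $b^2=v^2-4>0$, $\la b,u\ra=2$ and $\la b,u'\ra\ge3$. So Proposition \ref{prop:codim} (1) applies to $b$, and $M_\tau(b)$ is non-empty, of dimension $v^2-2$. The least possible mass in phase $1/2$ is $\la v,u\ra=2$, so $M_\tau(u)$ is also non-empty, of dimension $2$.

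Let $A,B$ be members of these two spaces, ordered so that $\la\,\cdot\,,v(A)\ra$ is negative on $\Delta$. We have $\operatorname{ext}^1(B,A)=2$. A non-split extension of $B$ by $A$ has $A$ as its only non-trivial subobject in $\cP_\tau(1/2)$. It is therefore stable for a general $\tau_+\in\cS$ close to $\tau$. Distinct pairs $(A,B)$ or distinct points of ${\mathbb P}(\Ext^1(B,A))$ give non-isomorphic objects. Hence these lines sweep out a subset of dimension $v^2+1$ in $M_{\tau_+}(v)$, which has codimension one.

The universal extension on such a line has sub-family $A\boxtimes\cO(1)$ and quotient $B\boxtimes\cO$. By \eqref{eq:det}, the degree of $\theta_v(\xi_1)$ on the line is $-\la\xi_1,v(A)\ra<0$. But $\theta_v(\xi_1)$ is movable on $M_{\tau_+}(v)$ by Corollary \ref{cor:sheet}. This is again a contradiction.
\end{proof}

\subsection{Transforms inducing the identity.}

Fix a sheet $\cS$ and a member $\sigma$ lying over a very general vector. If $w^2=2$, then $g(x)=-x+\la x,w\ra w$ is a Hodge isometry with $g(v)=v$, $\epsilon(g)=-1$ and $g^\sharp=\id$. We denote by $\Xi$ the corresponding contravariant transform with $\Xi(\cS)=\cS$. It fixes $\sigma$.

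\begin{lem}\label{lem:Xi}
If $w^2=2$ and $m\ge3$, then $\Xi_*$ is not the identity of $M_\sigma(v)$.
\end{lem}

\begin{proof}
Take $F_1\in M_\sigma(v-w)$, $F_2\in M_\sigma(w)$ and a non-split extension $0\to F_1\to E\to F_2\to0$. Then $\Hom(E,E)=\C$, so $E$ has a versal family of semistable objects over a smooth base \cite{In}. Its stable members form a big open set by Proposition \ref{prop:codim} (2). If $\Xi_*=\id$, then Lemma \ref{lem:Hartogs} gives $\Xi(E)\cong E$. But in $\cP_\sigma(1/2)$ the object $\Xi(E)$ has the subobject $\Xi(F_2)$ with Mukai vector $w$, while the only non-trivial subobject of $E$ has Mukai vector $(m-1)w\neq w$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\Psi:\D(X)\to\D(X)$ be any transform with $\Psi(E)\cong E$ for all $E$ in a big open set $U\subset M_\sigma(v)$. Then either $\Psi=\id$, or $w^2=2$ and $\Psi=\Xi$.
\end{prop}

\begin{proof}
The map $\theta_v:v^\perp\to H^2(U,\Q)$ is injective, by Theorem \ref{thm:known} (2), Lemma \ref{lem:reduce}, Proposition \ref{prop:strict} and \eqref{eq:compat}. So \eqref{eq:compat} shows that $\epsilon(\Psi)\overline\Psi$ is the identity on $v^\perp$. Also $\overline\Psi(v)=v$. By \eqref{eq:action}, $\tau:=\Psi(\sigma)$ has the same central charge as $\sigma$. The members of $U$ are stable of phase $1/2$ for both $\sigma$ and $\tau$. We shall show that $\tau=\sigma$.

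We claim that for every non-zero $B$ in the heart of $\sigma$ there is $E\in U$ with $\Ext^1(E,B)\ne0$. The groups $\Ext^i(E,B)$ vanish unless $0\le i\le2$, and $\chi(E,B)=-\operatorname{Im}Z_\sigma(B)\le0$. So if the claim fails, then ${\bf R}\Hom(E,B)=0$ for all $E\in U$. In that case $v(B)\in v^\perp$, and $\theta_v(v(B))$ vanishes on $U$ by \eqref{eq:det}. Thus $v(B)=0$, contradicting $Z_\sigma(B)\ne0$.

For $A\in\D(X)$, let $B^q$ be its cohomology objects for the heart of $\sigma$. In the spectral sequence $\Ext^p(E,B^q)\Rightarrow\Ext^{p+q}(E,A)$, the column $p=1$ survives. By the claim, $B^q\ne0$ implies $\Ext^{q+1}(E,A)\ne0$ for some $E\in U$. If $A\in\cP_\tau(>1/2)$, then $\Ext^j(E,A)=0$ for $j\ge2$, by Serre duality. If $A\in\cP_\tau(<1/2)$, then $\Ext^j(E,A)=0$ for $j\le0$. Hence
$$
\cP_\tau(>1/2)\subset\cP_\sigma(>0),\qquad\cP_\tau(<1/2)\subset\cP_\sigma(\le1).
$$
Taking orthogonals and shifting, we get
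$$
\cP_\sigma(\le0)\subset\cP_\tau(\le1/2),\qquad\cP_\sigma(>0)\subset\cP_\tau(\ge-1/2).
$$
The argument is symmetric in $\sigma$ and $\tau$, so Lemma \ref{lem:heart} gives $\tau=\sigma$.

It follows that $\Psi$ preserves $\Stabd(X)$ and $\cS$. By Proposition \ref{prop:adapted}, it is determined by $\overline\Psi$. If $\Psi$ is covariant, then $\overline\Psi=\id$. Otherwise $\overline\Psi(x)=-x+2\la x,w\ra w/w^2$, and this is integral only if $w^2=2$.
\end{proof}

\section{Birational maps.}\label{sect:birat}

\subsection{Mukai vectors of O'Grady type.}

We say that $\varphi$ \emph{lifts to the moduli stacks} if it is induced by a morphism from a dense open substack of the first stack of stable objects to the second stack.

\begin{lem}\label{lem:OG}
Let $\varphi:M_H(v)\dashrightarrow M_{H'}(v')$ be a birational map for two standard triples of O'Grady type. If $\varphi$ lifts to the moduli stacks, then it is small.
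\end{lem}

\begin{proof}
Assume that $\varphi$ is not small. By \eqref{eq:OGsmall}, $\Sigma'$ corresponds to a prime divisor $D\subset M_H(v)$. Let $R\to M_H(v)$ be the principal $\mathrm{PGL}_N$-bundle given by the Quot scheme construction, and let $D_R\subset R$ be the prime divisor over $D$. Since $R$ carries a universal sheaf, the lift of $\varphi$ gives a family $\mathcal F$ of $H'$-stable sheaves over a dense open subset of $R$. By Langton's theorem \cite[Thm. 2.B.1]{HL}, it extends without base change to a family of semistable sheaves over the generic point of $D_R$.

We shrink $R$ to a neighborhood of this point. The classifying morphism $c:R\to\oM_{H'}(v')$ of $\mathcal F$ is then the composition of a smooth morphism $R\to\tM'$ and the blow-up. By Theorem \ref{thm:known} (3), we may assume that
\begin{equation}\label{eq:reduced}
c^{-1}(\Gamma')=D_R\quad\text{as schemes},
\end{equation}
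and that $c(D_R)$ avoids the diagonal of $\Gamma'=\Sym^2M_{H'}(w')$. The map $D_R\to\Gamma'$ is dominant, with irreducible general fibre. Hence the \'etale double cover
$$
D_R\times_{\Gamma'}\big(M_{H'}(w')\times M_{H'}(w')\big)=\{(q,F_1,F_2)\}
$$
of $D_R$ is irreducible. It is the union of the two closed sets given by $\Hom(F_1,\mathcal F_q)\ne0$ and by $\Hom(F_2,\mathcal F_q)\neq0$, and the covering involution exchanges them. So both conditions hold everywhere. Thus $\mathcal F_q\cong F_1\oplus F_2$ for $q\in D_R$.

The differential of $c$ at $q$ factors through a linear map
$$
\Ext^1(\mathcal F_q,\mathcal F_q)\to T_{c(q)}\oM_{H'}(v')
$$
which is invariant under $\Aut(\mathcal F_q)=\C^*\times\C^*$. This map therefore vanishes on $\Ext^1(F_1,F_2)$ and $\Ext^1(F_2,F_1)$. The other two summands are mapped into $T_{c(q)}\Gamma'$. Hence the tangent space of $c^{-1}(\Gamma')$ at $q$ is the whole of $T_qR$. At a general $q$ this contradicts \eqref{eq:reduced}.
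\end{proof}

\subsection{The main theorem.}

\begin{thm}\label{thm:main}
Let $X,X'$ be complex projective K3 surfaces, and let $v,v'$ be Mukai vectors of positive square. Let $\sigma\in\Stabd(X)$ and $\sigma'\in\Stabd(X')$ be general, and let $\varphi:M_\sigma(v)\dashrightarrow M_{\sigma'}(v')$ be a birational map.
\begin{enumerate}
\item The following are equivalent: {\rm(a)} $\varphi$ is induced by a transform; {\rm(b)} $\varphi$ lifts to the moduli stacks; {\rm(c)} $\varphi$ is small; {\rm(d)} $\varphi$ is strictly induced by a transform.
\item These conditions hold unless both $v$ and $v'$ are of O'Grady type.
\item Assume that they hold. If $w^2=2$ and $m\le2$, exactly two transforms strictly induce $\varphi$, one covariant and one contravariant. In all other cases there is exactly one.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:normalize} we may assume that $\sigma$ and $\sigma'$ lie in sheets $\cS$ and $\cS'$, over very general vectors. Consider also the condition
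\begin{enumerate}
\item[(e)] $\varphi=\Phi_*$ for an adapted transform $\Phi$.
\end{enumerate}
Proposition \ref{prop:strict} gives (e) $\Rightarrow$ (d), and (d) $\Rightarrow$ (a) is trivial. Transforms act on families, so (a) $\Rightarrow$ (b). Conditions (b), (c) and (e) do not change when $\varphi$ is composed with the map of an adapted transform. By Lemma \ref{lem:reduce}, we may therefore assume that both moduli spaces belong to standard triples.

Lemma \ref{lem:isometry} (1) shows that (c) holds unless both vectors are of O'Grady type. Together with Lemma \ref{lem:OG}, this also gives (b) $\Rightarrow$ (c). For (1) and (2) it remains to prove (c) $\Rightarrow$ (e).

Take $f$ as in Lemma \ref{lem:isometry} (2), and choose $g=\pm f$ with $g(v)=v'$. Proposition \ref{prop:chamber} gives $f(\Delta)=\Delta'$. Both $g^\sharp$ and $f$ map $P(v)$ to $P(v')$, so $g^\sharp=f|_{v^\perp}$. By Proposition \ref{prop:adapted} there is an adapted $\Phi$ with $\overline\Phi=g$. By \eqref{eq:compat}, the small map $\psi:=\Phi_*^{-1}\circ\varphi$ acts trivially on $H^2(\oM_H(v),\Z)$. It preserves an ample class, so it is an automorphism of $\oM_H(v)$.

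By Proposition \ref{prop:Aut0}, $\psi=\id$ unless $w^2=2$ and $m\ge3$. In the latter case the group of such automorphisms has order at most two, and it contains $\Xi_*\ne\id$ by Lemma \ref{lem:Xi}. Therefore $\varphi=\Phi_*$ or $\varphi=(\Phi\circ\Xi)_*$, which proves (e).

For (3), let $\Phi$ be adapted with $\varphi=\Phi_*$, and let $\Phi_1$ strictly induce $\varphi$. The domain of $\varphi$ is big, so Proposition \ref{prop:unique} applies to $\Phi^{-1}\circ\Phi_1$. Thus $\Phi_1=\Phi$, or $w^2=2$ and $\Phi_1=\Phi\circ\Xi$. The transform $\Phi\circ\Xi$ strictly induces $\varphi$ if and only if $\Xi_*=\id$. This holds for $m\le2$ by Proposition \ref{prop:Aut0}, and fails for $m\ge3$ by Lemma \ref{lem:Xi}.
\end{proof}

\begin{cor}\label{cor:sheaves}
Let $H,H'$ be arbitrary ample divisors, and assume that $v,v'$ are not both of O'Grady type. Then every birational map $M_H(v)\dashrightarrow M_{H'}(v')$ is strictly induced by a transform.
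\end{cor}

\begin{proof}
By (iv) in subsection \ref{subsect:stab}, the two spaces are dense open subsets of $M_\sigma(v)$ and $M_{\sigma'}(v')$ for some general $\sigma,\sigma'$. The property of being strictly induced passes to dense open subsets of the source and the target.
\end{proof}

\begin{cor}\label{cor:group}
Let $O_w$ be the group of Hodge isometries of $H^*(X,\Z)$ fixing $w$. Let $W_w$ be the subgroup generated by the reflections in the $(-2)$-vectors of $w^\perp\cap\Lambda_X$. For $m\ge3$ and general $\sigma$, we have
$$
\Bir(M_\sigma(mw))\cong O_w/W_w .
$$
\end{cor}

\begin{proof}
By the proof of Theorem \ref{thm:main} and by Proposition \ref{prop:adapted}, the left side is isomorphic to $\{g\in O_w\mid g^\sharp(\Delta)=\Delta\}$. For $m\ge3$ the set $\cU(mw)$ contains no isotropic vector. So the chambers are those of the reflection group $W_w$, which is normal in $O_w$ and acts simply transitively on them.
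\end{proof}

\subsection{Maps which are not induced by transforms.}

\begin{ex}[cf. \cite{On}]\label{ex:hyperelliptic}
Assume that $\Pic(X)=\Z H$ and $(H^2)=2$. A general curve in $|2H|$ is a double cover of a conic. Tensoring with its $g^1_2$ defines a birational map
$$
M_H(0,2H,0)\dashrightarrow M_H(0,2H,2).
$$
We have $\la(0,H,0),\Lambda_X\ra=2\Z$ and $\la(0,H,1),\Lambda_X\ra=\Z$. So no transform relates the two Mukai vectors. In particular Theorem \ref{thm:Y} does not extend to O'Grady type.
\end{ex}

For automorphisms, the induced maps can form a subgroup of infinite index.

\begin{prop}\label{prop:exotic}
Assume that $\Pic(X)=\Z H$ and $(H^2)=2d$, where $d\equiv1\pmod3$ is a prime. Then $M_H(2,0,-2)$ has a birational automorphism $\psi$ such that no $\psi^n$ with $n\ne0$ is induced by a transform.
\end{prop}

\begin{proof}
By \cite{Ra}, $H^2(\tM,\Z)=H^2(X,\Z)\oplus A_2(-1)$ and $\NS(\tM)=\Z H\oplus A_2(-1)$. The prime $d$ is the norm of an Eisenstein integer, so there is a primitive $\lambda\in A_2(-1)$ with $\lambda^2=-2d$. Its divisibility divides both $3$ and $2d$, so it is $1$. Hence the isotropic vector $e=H+\lambda$ lies in a unimodular hyperbolic plane of $\NS(\tM)$. The orthogonal complement of this plane is $\Z y$ with $y^2=-6d$. The Eichler transvection
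$$
t(x)=x+(x,e)y-(x,y)e+3d(x,e)e
$$
is a Hodge isometry of $H^2(\tM,\Z)$. It is a monodromy operator, since the monodromy group consists of all orientation preserving isometries \cite{On}. For $n\ne0$, the fixed lattice of $t^n$ in $\NS(\tM)$ is $\Z e$.

Let $W$ be the group generated by the reflections in the prime exceptional divisors of $\tM$. By \cite[Thm. 6.18]{Ma}, $W$ is a normal subgroup of the group of Hodge monodromy operators, and it acts transitively on its chambers in the positive cone. Moreover, the Hodge monodromy operators preserving the chamber of the ample classes come from $\Bir(\tM)$.

A mirror of $W$ is $r^\perp$ for a primitive $r\in\NS(\tM)$ whose reflection is integral. Since $H^2(\tM,\Z)$ has discriminant $3$, we have $r^2\in\{-2,-6\}$. The squares in $e^\perp\cap\NS(\tM)$ are divisible by $6d$, so $(r,e)\ne0$. If $x\in r^\perp\cap\NS(\tM)_\R$ and $x^2=1$, then the Hodge index inequality for $x$ and the projection of $e$ to $r^\perp$ gives
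$$
(x,e)^2\ge(r,e)^2/|r^2|\ge1/6 .
$$
So the horoball $\{x\in\NS(\tM)_\R\mid x^2=1,\ 0<(x,e)<1/\sqrt6\}$ meets no mirror. It is connected and $t$-invariant, so $t$ preserves a chamber of $W$. A conjugate of $t$ under $W$ is therefore the action of some $\psi\in\Bir(\tM)$. No non-zero power of $\psi$ fixes an algebraic class of negative square, such as $\Sigma$. The claim follows from \eqref{eq:OGsmall} and Theorem \ref{thm:main} (1).
\end{proof}

\section{Appendix}

For a variety $Y$, let $\Aut_0(Y)$ be the group of automorphisms acting trivially on $H^2(Y,\Z)$. See \cite{DO} for a general study of this group for symplectic varieties. The proof below does not use sections \ref{sect:stab}--\ref{sect:birat}.

\begin{prop}\label{prop:Aut0}
Let $(X,v,H)$ be a standard triple. If $w^2=2$ and $m\ge3$, then $\Aut_0(\oM_H(v))$ has order at most two. Otherwise it is trivial.
\end{prop}

\begin{proof}
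For O'Grady type, an element of the group lifts to $\tM$ and acts trivially on $H^2(\tM,\Z)$. It is then the identity by \cite{MW}. We exclude this case from now on.

(1) We first show that the order of $\Aut_0$ is constant in a locally trivial projective family $\mathcal Y\to T$ of such moduli spaces over a smooth connected curve. The groups $\Aut_0(\mathcal Y_t)$ are the fibres of an open and closed subgroup scheme $G$ of the scheme of polarized automorphisms, which is separated and of finite type over $T$. The locally trivial Kuranishi family of $\mathcal Y_t$ is universal, and its period map is a local isomorphism \cite[Thm. 4.7, Prop. 5.5]{BL}. Hence an element of $\Aut_0(\mathcal Y_t)$ acts trivially on the base of this family, and extends uniquely over it. Thus $G\to T$ is \'etale.

To see that it is proper, consider, after a base change, a section of $G$ over a punctured neighborhood of $t$. It gives a birational self-map of $\mathcal Y$ which preserves the relative volume form. The fibre $\mathcal Y_t$ has canonical singularities, so the pair $(\mathcal Y,\mathcal Y_t)$ is plt by inversion of adjunction. Thus $\mathcal Y_t$ is its only divisor of log discrepancy zero, and the map preserves this divisor. The map is therefore small. It preserves a relatively ample class, so it is an automorphism. Hence $G\to T$ is finite \'etale.

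(2) By the deformation theorem of \cite{PR2} (\cite{Y1} for $m=1$), the moduli spaces with given $m$ and $w^2$ are connected by a chain of isomorphisms and of families as in (1). They include $\oM_H(0,mH,0)$ for a surface with $\Pic(X)=\Z H$ and $(H^2)=w^2$. For $m=1$ they include the Hilbert schemes of points, whose group $\Aut_0$ is trivial \cite[Prop. 10]{Be}. So it suffices to treat $\oM=\oM_H(0,mH,0)$ with $\Pic(X)=\Z H$ and $m\ge2$. As O'Grady type is excluded, $mH$ is very ample.

Let $\pi:\oM\to|mH|$ be the support morphism, which is a Lagrangian fibration. An element $\gamma\in\Aut_0(\oM)$ preserves every line bundle, because $H^1(\oM,\cO)=0$. In particular it covers a projective transformation $\overline\gamma$ of $|mH|$.

The singular curves form the dual variety $X^\vee\subset|mH|$. This is an irreducible hypersurface, whose general member has a single node. Such a curve is integral, since two components would have intersection number at least two. The fibre of $\pi$ over it is a compactified Jacobian and contains rational curves. The fibres over smooth curves contain none. Hence $\overline\gamma(X^\vee)=X^\vee$. By biduality $\overline\gamma$ comes from an automorphism of $X$, and we obtain a homomorphism $\Aut_0(\oM)\to\Aut(X)$.

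Suppose that $\overline\gamma=\id$. Since $\gamma$ preserves the symplectic form, it acts trivially on the vector fields of a smooth fibre $\Pic^{g(C)-1}(C)$. So it acts on this fibre as a translation. All stable factors of the sheaves in $\oM$ have $\chi=0$, so the inverse of the determinant of cohomology descends to a line bundle on $\oM$. Its restriction to the fibre is the theta bundle. This bundle gives a principal polarization and is preserved by the translation. Hence the translation is trivial, and $\gamma=\id$.

Thus $\Aut_0(\oM)$ embeds into $\Aut(X)$. This group is trivial if $(H^2)>2$, and has order two if $(H^2)=2$ \cite[Cor. 15.2.12]{Hu}.
\end{proof}

\end{document}
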